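\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ot}{\widetilde{O}}

\title{Transitive Orientation by a Constant Number of Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three sweeps of lexicographic breadth-first search recognize interval graphs, but repeating the standard sweep may take $\lceil n/2\rceil$ rounds to order a cocomparability graph [Cao, Li, and Wu 2026].  We show that a constant number of sweeps of another kind order every cocomparability graph, and transitively orient every comparability graph.  These sweeps have no control over the order in which they read the graph, and they keep only $n\log^{O(1)}n$ bits.  Three sweeps over the adjacency lists suffice.  So do six passes over a stream of edge insertions and deletions, in near-linear total time.  The algorithms are randomized.  As a consequence, interval graphs, unit interval graphs, and permutation graphs can be recognized in seven passes and near-linear time; the previous polynomial-time bound was $O(\log^2 n)$ passes, for unit interval graphs.  We also obtain a parallel algorithm for transitive orientation with near-linear work and polylogarithmic depth, to our knowledge the first.
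\end{abstract}

\section{Introduction}\label{sec:intro}

An archivist is handed a crate of cards.  Each card names two people who were alive at the same time, every such pair has a card, and no card bears a date.  She is asked for a chronology consistent with the cards.  They are shuffled, and her notebook has room for a few lines per person, far too little to copy them.  How many times must she go through the crate?

The cards are the edges of an interval graph, and a chronology directs the \emph{non-edges} transitively.  Graphs whose non-edges can be so directed are \emph{cocomparability graphs}, and their complements are \emph{comparability graphs}.  A solution is conveniently written as a \emph{cocomparability ordering}, a vertex ordering in which directing every non-edge forward gives a transitive relation.  Finding one is the transitive orientation problem.  The recognition of interval graphs and of permutation graphs reduces to it, and most algorithms on (co)comparability graphs start from its output.

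For interval graphs, a long line of work has reduced the number of sweeps of lexicographic breadth-first search (\textsc{lbfs}).  Corneil et al.~\cite{cos} used six, and Li and Wu~\cite{liwu} four.  Cao~\cite{cao} found a short analysis of the latter algorithm and asked whether it could do with fewer sweeps, and Cao, Li, and Wu~\cite{clw} recently brought the number down to three.  It has been hoped that the same approach would solve transitive orientation~\cite{dusart,charbit}.  Dusart and Habib~\cite{dusart} proved that $n$ repeated sweeps of the variant \textsc{lbfs}$^+$ order any cocomparability graph on $n$ vertices.  The exact worst case turned out to be $\lceil n/2\rceil$ for $n\ne3$~\cite{clw}, so repetition alone will not give a constant.

A count of sweeps means little until one says what a sweep may do, a point also made in~\cite{clw}.  McConnell and Spinrad~\cite{ms} solved transitive orientation in linear time, and Tedder~\cite{tedder} proposed an alternative for prime graphs that is guided by \textsc{lbfs}.  Either could be hidden inside a tie-breaking rule, but both keep the whole graph at hand and return to it at will.  We adopt the archivist's rules, known as the \emph{semi-streaming} model.  A sweep reads the graph once, in an order that the algorithm does not choose.  There is no other access to the graph, and the memory is limited to $n\log^{O(1)}n$ bits.  Since every bipartite graph is a comparability graph, no encoding of the input fits in this memory.  The closest result we know is due to Lokshtanov et al.~\cite{lmprsz}, who recognize unit interval graphs in $O(\log^2n)$ passes and polynomial time.\footnote{With exponential time, one pass recognizes any class with $2^{O(n\log n)}$ members on $n$ vertices: compare a fingerprint of the input with that of every member; see~\cite{mprt}.  This applies to interval graphs and permutation graphs, but not to (co)comparability graphs.}

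Our main result is that a constant number of sweeps suffices for transitive orientation.  Three are enough when the edges come grouped into adjacency lists (Theorem~\ref{thm:three}).  Six are enough when they come in any order, even with deletions, and the total time is then near-linear (Theorem~\ref{thm:main}).  One more pass recognizes interval graphs, unit interval graphs, and permutation graphs (Corollary~\ref{cor:recognition}).  In contrast, deciding whether a transitive orientation \emph{exists} needs an almost linear number of passes (Proposition~\ref{prop:lower}).

The algorithm also runs in parallel (Theorem~\ref{thm:parallel}).  Transitive orientation has been known to be in NC since the work of Kozen et al.~\cite{kvv} and Helmbold and Mayr~\cite{hm}.  Logarithmic time was achieved by Novick~\cite{novick} with $O(n^3)$ processors, and by Morvan and Viennot~\cite{mv} with $O(\Delta m)$ processors, for a graph with $m$ edges and maximum degree $\Delta$.  These algorithms are deterministic, and they also decide whether an orientation exists.  Near-linear work with polylogarithmic depth was known for interval graphs~\cite{klein}, but as far as we know, neither for transitive orientation nor for recognizing permutation graphs.

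The difficulty is that the direction of one non-edge may be forced by that of another only through a long sequence of implications.  We postpone all questions of direction.  We first build a binary tree on the vertices whose leaves form a cocomparability ordering after the children of \emph{some} nodes are exchanged.  We then determine all the exchanges at once.  They are given by the signs of a Gram matrix, which can be multiplied by a vector in two passes.  We use several known ideas: Gallai's forcing relation~\cite{gallai}, the pivot rule of partition refinement~\cite{ms,hmpv}, and the connectivity sketches of Ahn et al.~\cite{agm}.  The new ingredients are Theorems~\ref{thm:sign} and~\ref{thm:skeleton} and Lemma~\ref{lem:zones}.

\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is a simple graph on a known set $V$ of $n$ vertices, with adjacency matrix $A$.  We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$.  The notation $\Ot$ hides factors polylogarithmic in $n$.  \emph{With high probability} means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.

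Let $\sigma$ be an ordering of $V$.  We write $u\prec v$ if $u<_\sigma v$ and $uv\notin E(G)$.  An \emph{umbrella} is a triple $u\prec v\prec w$ with $uw\in E(G)$.  Thus $\sigma$ is a cocomparability ordering if and only if it has no umbrella.  A set is \emph{consecutive} if it occupies an interval of positions in $\sigma$.  The following facts are standard.

\begin{proposition}\label{prop:basic}
Let $\sigma$ be a cocomparability ordering of $G$, and let $X$ be consecutive in $\sigma$.
\begin{enumerate}[(i)]
\item If $G[K]$ is connected and $c\notin K$ has no neighbor in $K$, then $c$ precedes all of $K$ or follows all of $K$.
\item Rearranging $X$ by any linear extension of $\prec$ on $X$ gives a cocomparability ordering.
\item Let $u,v\in X$ with $u\prec v$.  Every neighbor of $v$ that precedes $X$ is adjacent to $u$, and every neighbor of $u$ that follows $X$ is adjacent to $v$.
\end{enumerate}
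\end{proposition}
\begin{proof}
If (i) failed, an edge of $G[K]$ would form an umbrella with $c$.  The rearrangement in (ii) does not change $\prec$.  A vertex violating (iii) would form an umbrella with $u$ and $v$.
\end{proof}

A family of disjoint nonempty vertex sets is a \emph{series} if no edge joins two different members and, in every cocomparability ordering, of any two members one entirely precedes the other.  By Proposition~\ref{prop:basic}(i), \emph{sets lying in distinct components of an induced subgraph form a series}.

The \emph{support graph} of a symmetric matrix $M$ has an edge $gh$ whenever $g\ne h$ and $M_{gh}\ne0$.  A \emph{spanning forest} of a graph consists of a spanning tree of each component.  The next lemma adapts the method of Ahn et al.~\cite{agm} to a matrix that is accessible only through products with vectors; see~\cite{auza,swyz} for related results.  We need all the vectors to be chosen beforehand, so we include a proof.

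\begin{lemma}[The forest lemma]\label{lem:forest}
Let $M$ be a symmetric $q\times q$ integer matrix, where $q$ and the entries are polynomially bounded in $n$.  Without knowing $M$, one can draw $O(\log^3n)$ vectors $a$ with polynomially bounded integer entries such that the following holds with high probability.  From the products $Ma$, one finds in $\Ot(q)$ time a spanning forest of the support graph of $M$, together with the entries of $M$ on its edges.
\end{lemma}
\begin{proof}
For a set $U$ of indices, let $M^U_{gh}=(\mathbf 1_U(g)-\mathbf 1_U(h))M_{gh}$.  The nonzero entries of $M^U$ correspond to the edges leaving $U$.  Since $M$ is symmetric,
\begin{equation}\label{eq:cut}
a^{\top}M^Ub=\sum_{g\in U}\bigl(a_g(Mb)_g-(Ma)_gb_g\bigr).
\end{equation}

A \emph{trial} draws sets $I_i$ and $J_i$ for $i=1,\dots,\lceil\log_2q\rceil+2$, each containing every index independently with probability $2^{-i}$.  It also draws vectors $r$ and $r'$ with independent uniform entries from a large polynomial range.  Let $\iota=(1,2,\dots,q)^\top$.  The vectors of the trial are the restrictions of $\mathbf 1,\iota,r$ to each $I_i$ and of $\mathbf 1,\iota,r'$ to each $J_i$.

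Given $i$ and $j$, let $D$ agree with $M^U$ on $I_i\times J_j$ and vanish elsewhere.  By \eqref{eq:cut} we can compute $\gamma=\mathbf 1^\top D\mathbf 1$ and, if $\gamma\ne0$, the numbers $g=\iota^\top D\mathbf 1/\gamma$ and $h=\mathbf 1^\top D\iota/\gamma$.  We report $M^U_{gh}=\gamma$ if $g$ and $h$ are indices and $r^\top Dr'=\gamma r_gr'_h$.  If $D$ has exactly one nonzero entry, it is reported.  Otherwise the two sides of the last equation are different polynomials of degree at most two in $(r,r')$, and with high probability nothing is reported.

Sampling $d$ objects at a rate $p$ with $1/4<dp\le1/2$ selects exactly one with probability at least $dp(1-dp)\ge1/8$.  Apply this to the nonzero rows of $M^U$, and then to the nonzero entries of the selected row.  It follows that a trial reports an edge leaving $U$ with probability at least $1/64$, if there is one.  With $O(\log n)$ trials this happens with high probability.

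Now run Bor\r{u}vka's algorithm from the empty forest.  Each stage finds an edge leaving each current tree that has one, and adds a maximal subset of these edges that creates no cycle.  There are $O(\log n)$ stages.  Each has its own trials, which are thus independent of its sets $U$, and each takes $\Ot(q)$ time by \eqref{eq:cut}.
\end{proof}

\section{Flips and skeletons}\label{sec:trees}

In a \emph{tree on $V$}, the nodes are nonempty subsets of $V$.  The root is $V$, the leaves are the singletons, and every inner node is partitioned by its two or more children.  For distinct vertices $u$ and $v$, let $u\wedge v$ be the smallest node containing both.  A binary tree on $V$ is \emph{feasible} if all its nodes are consecutive in some cocomparability ordering of $G$.  We first show how to extract an ordering from a feasible tree, and then how to find such a tree.

Let $T$ be a binary tree on $V$.  Designate a left and a right child of every inner node.  Let $\varepsilon(v,u)=1$ if the leaf $v$ is to the left of the leaf $u$, and $\varepsilon(v,u)=-1$ otherwise.  A \emph{flip vector} $x$ assigns a sign $x_g=\pm1$ to every inner node $g$.  Exchanging the children of the nodes with sign $-1$ gives an ordering $\pi_x$ of the leaves, in which $v$ precedes $u$ exactly when $x_{v\wedge u}\,\varepsilon(v,u)=1$.  The tree is feasible if and only if some $\pi_x$ is a cocomparability ordering.

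Define a matrix $S$, with a row for each vertex and a column for each inner node, and its Gram matrix $\Gamma$, by
\[
S_{vg}=\sum_{u\notin N[v],\; v\wedge u=g}\varepsilon(v,u),\qquad \Gamma=S^\top S.
\]
In words, for $v\in g$, the entry $S_{vg}$ is the number of non-neighbors of $v$ in the other child of $g$, signed by the side on which they lie.

For example, let $G$ be the path $abcd$, and let the root $h$ have children $g=\{c,a\}$ and $g'=\{b,d\}$, with the leaves in the order $c,a,b,d$.  This order has the umbrella $c,a,d$.  We have $\Gamma_{gh}=-1$ and $\Gamma_{g'h}=1$.  Flipping $g$ alone gives $a,c,b,d$, which has no umbrella.  The signs of $\Gamma$ always tell us what to flip.

\begin{theorem}[The sign theorem]\label{thm:sign}
Let $T$ be feasible, and let $F$ be a spanning forest of the support graph of $\Gamma$.  If a flip vector $x$ satisfies $x_gx_h\Gamma_{gh}>0$ for every edge $gh$ of $F$, then $\pi_x$ is a cocomparability ordering.
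\end{theorem}
\begin{proof}
A \emph{fork} is a triple $(v,u,w)$ of distinct vertices whose only edge is $uw$.  Its \emph{type} is $(v\wedge u,\,v\wedge w)$.  An ordering has no umbrella if and only if in every fork, $u$ and $w$ are on the same side of $v$.  For $\pi_x$ and a fork of type $(g,h)$, this says
\begin{equation}\label{eq:fork}
\varepsilon(v,u)\,\varepsilon(v,w)=x_gx_h.
\end{equation}
If $g=h$, then $u$ and $w$ are in the same child of $g$, and \eqref{eq:fork} holds for every $x$.

Let $\pi_{x^*}$ be a cocomparability ordering.  We claim that for all $g\ne h$,
\begin{equation}\label{eq:gram}
\Gamma_{gh}=x^*_gx^*_h\cdot(\text{the number of forks of type }(g,h)).
\end{equation}
Both sides are symmetric in $g$ and $h$, and both vanish if $g\cap h=\emptyset$.  So assume $g\subset h$.  By definition, $\Gamma_{gh}$ is the sum of $\varepsilon(v,u)\varepsilon(v,w)$ over all triples $(v,u,w)$ with $u,w\notin N[v]$, $v\wedge u=g$, and $v\wedge w=h$.  In such a triple, $u$ and $v$ are in one child of $h$ and $w$ is in the other, so $\varepsilon(u,w)=\varepsilon(v,w)$.  If $uw$ is not an edge, then $(u,v,w)$ also occurs in the sum, and the two terms cancel because $\varepsilon(u,v)=-\varepsilon(v,u)$.  The remaining triples are the forks of type $(g,h)$.  Each contributes $x^*_gx^*_h$, by \eqref{eq:fork} for $x^*$.  This proves \eqref{eq:gram}.

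By \eqref{eq:gram} and the hypothesis, $x_gx^*_g=x_hx^*_h$ for every edge $gh$ of $F$, and hence for any two nodes in the same component of the support graph.  If there is a fork of type $(g,h)$ with $g\ne h$, then $\Gamma_{gh}\ne0$ by \eqref{eq:gram}.  Therefore $x_gx_h=x^*_gx^*_h$, and the fork satisfies \eqref{eq:fork}.
\end{proof}

Such a vector $x$ is obtained by propagating signs along $F$.  By the forest lemma, a feasible tree and a few products $\Gamma a$ are therefore all we need.

We obtain a feasible tree by refining a coarser one.  A \emph{skeleton} of $G$ is a tree on $V$ in which every inner node $X$ is of one of the following kinds.
\begin{enumerate}[({S}1)]
\item The children are $X\cap N(z)$ and $X\setminus N(z)$, for some $z\notin X$.
\item The children form a series.
\item For some $z\in X$, one child is $X^+=X\cap N(z)$, and the other children form a series that has $\{z\}$ as a member.
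\end{enumerate}
The kind of each node, and in (S3) the vertex $z$ and the child $X^+$, are part of the skeleton.  A skeleton does not specify the order of a series.

Consider a node $X$ of kind (S2) or (S3), and put $X^+=\emptyset$ in the former case.  For a member $C$ of its series and a vertex $c$, let
\[
p_C(c)=\frac{|N(c)\cap C|}{|C|},\qquad \delta(C)=\sum_{c\in X^+}p_C(c).
\]
The \emph{profile} of $C$ is the vector $(p_C(c))_{c\notin X}$.  Starting from the whole series, we divide every family $\mathcal D$ of two or more members into two, as follows.
\begin{enumerate}[({R}1)]
\item If the profiles in $\mathcal D$ are not all equal, take any $c\notin X$ on which they differ, and separate the members minimizing $p_C(c)$ from the rest.
\item Otherwise, take one member with the smallest $\delta$, excluding $\{z\}$ in case (S3), and separate it from the rest.
\end{enumerate}
This gives a binary tree whose leaves are the members of the series.  In case (S3), we add $X^+$ to every node of this tree that contains $z$, and give the node $\{z\}\cup X^+$ the children $\{z\}$ and $X^+$.  We insert this tree between $X$ and its children.  Doing so for all nodes of kinds (S2) and (S3) yields a binary tree on $V$, which we call an \emph{expansion} of the skeleton.

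\begin{theorem}[The skeleton theorem]\label{thm:skeleton}
Every expansion of a skeleton of a cocomparability graph is feasible.
\end{theorem}
\begin{proof}
We start from any cocomparability ordering $\sigma$ and go through the skeleton from the root down.  Suppose that its node $X$ is consecutive.  We rearrange $X$, creating no umbrella, so that its children and the nodes inserted above them become consecutive.  This does not disturb the sets that contain $X$ or are disjoint from $X$, so the theorem follows.

Let $X$ be of kind (S1), and assume by symmetry that $z$ precedes $X$.  By Proposition~\ref{prop:basic}(iii), there is no pair $u\prec v$ with $u\in X\setminus N(z)$ and $v\in X\cap N(z)$.  By Proposition~\ref{prop:basic}(ii), we may move $X\cap N(z)$ to the front of $X$.

Otherwise, let $C_1,\dots,C_r$ be the series, in the order of $\sigma$.  In case (S3), let $C_s=\{z\}$, and rearrange $X$ as
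\[
C_1,\dots,C_s,\;X^+,\;C_{s+1},\dots,C_r,
\]
keeping the order inside each set.  This is a linear extension of $\prec$.  Indeed, if $u\prec y$ for some $y\in X^+$ and $u\in C_i$ with $i>s$, then $z,u,y$ is an umbrella; the case $i<s$ is symmetric.  All the children of $X$ are now consecutive.  A \emph{run} is a family $\{C_i,C_{i+1},\dots,C_j\}$.  Its union, with $X^+$ added if it contains $z$, is consecutive.  It remains to ensure that (R1) and (R2) produce only runs.

Let $c$ precede $X$, and let $i<j$.  By Proposition~\ref{prop:basic}(iii), if $c$ has a neighbor in $C_j$, then it is adjacent to all of $C_i$.  Thus, along $C_1,\dots,C_r$,
\begin{equation}\label{eq:mono}
\text{the values $p_C(c)$ do not increase, and only the values $0$ and $1$ can be repeated.}
\end{equation}
If $c$ follows $X$, then \eqref{eq:mono} holds along $C_r,\dots,C_1$.  If $c\in X^+$, then \eqref{eq:mono} holds along $C_{s+1},\dots,C_r$ and along $C_{s-1},\dots,C_1$, by the same argument applied to the unions of these two runs.  In particular, (R1) always divides a run into two runs.

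Let $\mathcal D$ be a run in which all profiles are equal, so that only (R2) is applied from now on.  In case (S3), the members of $\mathcal D$ before $\{z\}$ form one \emph{side} and those after $\{z\}$ another; either may be empty.  The \emph{far end} of a side is the end away from $z$.  In case (S2), we regard $\mathcal D$ as a single side, and either end as the far end.  By \eqref{eq:mono}, $\delta$ does not increase toward the far end.

Suppose that two or more members of a side have the same value of $\delta$.  The members of this side with that value form a run; let $Y$ be their union.  They agree on $p_C(c)$ for $c\notin X$, since their profiles are equal.  They also agree for $c\in X^+$, since all the terms of $\delta$ are monotone in the same direction.  By \eqref{eq:mono}, all these values are $0$ or $1$.  The other members of the series have no neighbors in $Y$.  Hence every vertex outside $Y$ is adjacent to all or none of $Y$.

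We may therefore permute the members inside $Y$ arbitrarily.  Indeed, a new umbrella would have at least two vertices in $Y$.  If it had exactly two, the third would be one of its ends, and thus adjacent to exactly one of the two.  If it had three, its edge would lie in one member, and so would its middle vertex; but the order inside each member is unchanged.

We use this freedom to arrange that (R2) removes the members of each side in order, starting from the far end.  Then every application of (R2) removes an end of a run, as required.
\end{proof}

\section{An appetizer: adjacency lists}\label{sec:lists}

Suppose that each sweep presents the vertices one at a time, each with its whole adjacency list.  This is what a graph search sees, except that the order is arbitrary and may change from one sweep to the next.  Here and in the next section we use the matrix $B=A+2I$.  Its rows are distinct, because only row $z$ has a $2$ in column $z$.

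\begin{theorem}\label{thm:three}
Three sweeps over the adjacency lists of a cocomparability graph $G$, or of its complement, suffice to find a cocomparability ordering of $G$ with high probability, in polynomial time and with $\Ot(n)$ bits of memory.
\end{theorem}
\begin{proof}
A list can be complemented on arrival, so we may assume that we read $G$.

The first sweep builds a skeleton.  Number the vertices $1,\dots,n$ as they arrive.  We maintain the partition of $V$ into classes of rows of $B$ that agree on the columns seen so far.  Whenever a column splits a class, we record the column and its value on each part.  These records form a tree of size $O(n)$.  The \emph{weight} of an edge $uv$ is the first column in which rows $u$ and $v$ differ.  It is at most $\min\{u,v\}$, so it is known when the edge is first read.  We can thus maintain a spanning forest of maximum weight.  For every $t$, the edges of weight greater than $t$ in the final forest span the components of $G_t$, the spanning subgraph of $G$ formed by all edges of weight greater than $t$.  These are the components of the subgraphs induced by the classes after column $t$.

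Split $V$ into the components of $G_0=G$ by (S2).  For $z=1,\dots,n$, treat each component $X$ of $G_{z-1}$ as follows.  If $z\notin X$, apply (S1), and split both parts into components by (S2).  If $z\in X$, apply (S3) with the components of $G[X\setminus N(z)]$ as the series, and split $X^+$ into components by (S2).  Steps that would produce a single child are skipped.  The resulting sets are the components of $G_z$, and the records and the forest determine all the steps.  Since $G_n$ has no edges, we end with a skeleton.

The second sweep expands it.  The list of a vertex $c$ gives $p_C(c)$ for all $C$.  We use these values to update the sums $\delta(C)$ and, at every node $X\not\ni c$ that has a series, to apply (R1) with $c$ as long as possible.  After the sweep we finish with (R2).  The expansion is feasible by Theorem~\ref{thm:skeleton}.

In the third sweep, the list of $v$ gives the row $S_v$ of $S$.  We accumulate $\Gamma a=\sum_v(S_va)S_v^\top$ for the vectors $a$ of Lemma~\ref{lem:forest}, and apply Theorem~\ref{thm:sign}.
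\end{proof}

\section{Edge streams}\label{sec:edges}

From now on the input is a sequence of $m$ edge insertions and deletions whose net effect is a simple graph.  A \emph{pass} reads this sequence once.  We no longer see a whole neighborhood at a time, and deletions prevent us from maintaining a maximum-weight forest as above.  We overcome both obstacles by numbering the vertices $1,\dots,n$ uniformly at random.

For $j=0,\dots,\lfloor\log_2n\rfloor$, \emph{phase} $j$ consists of the vertices $z$ with $2^j\le z<2^{j+1}$.  Let $k=\Theta(\log n)$ be an integer, with a sufficiently large constant.

\begin{proposition}\label{prop:sample}
Fix polynomially many nonempty subsets of $V$ before drawing the numbering.  With high probability, each has at most $k$ vertices in the first phase that it meets.
\end{proposition}
\begin{proof}
Phase $0$ has one vertex.  For $j\ge1$, phase $j$ holds at most $2/3$ of the positions in phases $0,\dots,j$.  Given that a set has exactly $i>k$ vertices in these phases, all of them are in phase $j$ with probability at most $(2/3)^k$.  Take the union bound.
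\end{proof}

This lets us compare vectors lexicographically without storing them, by standard sparse recovery.

\begin{lemma}\label{lem:leading}
There is a linear map, the \emph{sketch}, from integer vectors indexed by $V$ to $O(\log^2n)$ residues modulo a prime of polynomial size, with the following property.  Fix polynomially many vectors with polynomially bounded entries before drawing the numbering.  With high probability, the sketch of each reveals in $\Ot(1)$ time whether it is zero and, if not, all its nonzero entries in the first phase in which it has any.  The sketch of a unit vector can be computed in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
Choose a prime larger than $n$ and than twice the absolute value of every entry.  The sketch of $y$ consists of the sums $\sum_zy_zz^i$ over each phase, for $0\le i<2k$.  By Proposition~\ref{prop:sample}, the first phase in which $y$ is nonzero contains at most $k$ nonzero entries.  Such a vector is determined by its $2k$ power sums, so this is also the first phase with a nonzero sum.  Syndrome decoding~\cite{massey} with randomized root finding~\cite{rabin} recovers the entries in time polynomial in $k$ and $\log n$.
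\end{proof}

A \emph{$j$-class} is a maximal set of vertices whose rows in $B$ agree on all phases before $j$.  A \emph{$j$-block} is a component of the subgraph induced by a $j$-class.  For a vertex $z$ of phase $j$, the \emph{zone} of $z$ is $Z(z)=K\setminus N[z]$, where $K$ is the $j$-block containing $z$.  The components of $G[Z(z)]$ will separate the non-neighbors on the left of $z$ from those on its right.  We can afford to compute them for all $z$ at once, because the zones overlap very little.

\begin{lemma}[The zone lemma]\label{lem:zones}
If $G$ is a cocomparability graph, then with high probability every vertex lies in the zones of at most $2k$ vertices of each phase.
\end{lemma}
\begin{proof}
Fix a cocomparability ordering $\sigma$ before drawing the numbering.  For each vertex $v$, list the vertices $u$ with $v\prec u$ in the order of $\sigma$.  Apply Proposition~\ref{prop:sample} to all nonempty prefixes of these lists.

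Fix $v$ and $j$, and let $W$ be the longest prefix of the list of $v$ that avoids the phases before $j$.  It has at most $k$ vertices in phase $j$.  We claim that it contains every $z$ of phase $j$ with $v\prec z$ and $v\in Z(z)$.  Otherwise, the vertex $y$ that follows $W$ in the list belongs to an earlier phase, and $v<_\sigma y<_\sigma z$.  Let $K$ be the $j$-block containing $v$ and $z$.  Since $B_{vy}=0$, we have $B_{uy}=0$ for all $u\in K$.  Thus $y$ is outside $K$ and has no neighbor in it, contradicting Proposition~\ref{prop:basic}(i).  The vertices $z$ with $z\prec v$ are counted symmetrically.
\end{proof}

Give names to the blocks and to the components of the zones.  The \emph{signature} of a vertex $v$ is the following string.  For each phase $j$ in turn, write the name of the $j$-block of $v$.  Then, for each $z$ of phase $j$ in increasing order, write the pair consisting of $B_{vz}$ and the name of the component of $G[Z(z)]$ containing $v$; this name is blank if $v\notin Z(z)$.

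The signatures are distinct.  Their \emph{compressed trie} is the tree on $V$ that, starting from $V$, divides each set by the symbols in the first position where its signatures are not all equal.

\begin{lemma}\label{lem:signature}
The compressed trie of the signatures becomes a skeleton after inserting at most one node below each inner node.
\end{lemma}
\begin{proof}
Consider an inner node $X$.  If it is divided by names of $j$-blocks, then it lies in one $j$-class, and its children lie in distinct components of that class.  It is of kind (S2).

Suppose that it is divided at a vertex $z$ of phase $j$.  Then $X$ lies in one $j$-block.  The neighbors of $z$ in $X$, if any, form one child.  The set $X\setminus N[z]$ is either disjoint from $Z(z)$, and then forms at most one child, or contained in $Z(z)$, and then is divided by the components of $G[Z(z)]$.

Let $z\notin X$.  If $z$ has no neighbor in $X$, then $X$ is of kind (S2).  Otherwise it is of kind (S1), once we insert the node $X\setminus N(z)$, of kind (S2), if this set is not already a child.

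Let $z\in X$.  Then $\{z\}$ is a child and $X\setminus N[z]\subseteq Z(z)$.  The children other than $X\cap N(z)$ lie in distinct components of $G[Z(z)\cup\{z\}]$.  So $X$ is of kind (S3), or of kind (S2) if $X\cap N(z)=\emptyset$.
\end{proof}

The algorithm is summarized in Figure~\ref{fig:main}.

\begin{figure}[ht]
\centering
\begin{minipage}{.88\textwidth}
\hrule\medskip
Input: A stream presenting a cocomparability graph $G$ or its complement.\\
Output: A cocomparability ordering of $G$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item sketch the rows of $B$, and find the $j$-classes for all $j$;
\item find the $j$-blocks for all $j$, and list the zones;
\item find the components of the zones, and build the skeleton;
\item sketch the profiles, compute $\delta$, and expand the skeleton;
\item compute $Sa$ for the vectors $a$ of the forest lemma;
\item compute $\Gamma a=S^\top(Sa)$, find the flip vector $x$, and \textbf{return} $\pi_x$.
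\end{enumerate}
\hrule
\end{minipage}
\caption{The algorithm for transitive orientation.  Each step uses one pass.}
\label{fig:main}
\end{figure}

\begin{theorem}\label{thm:main}
Suppose that a stream of $m$ edge insertions and deletions presents a cocomparability graph $G$, or presents its complement (we are told which).  With high probability, a cocomparability ordering of $G$ can be found in six passes, with $\Ot(n)$ bits of memory and $\Ot(n+m)$ time.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{lem:signature} and Theorems~\ref{thm:skeleton} and~\ref{thm:sign}, once we show how to carry out the steps.  Each pass will maintain $\Ot(n)$ counters, of which an edge changes $\Ot(1)$, and a deletion undoes the changes made by an insertion.  The remaining work for each step will take $\Ot(n)$ time.  Every use of the forest lemma has fresh randomness.  Assume first that the stream presents $G$.

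\emph{Pass 1.}  We sketch every row of $B$, and apply Lemma~\ref{lem:leading} to the differences of two rows.  For any two rows, we can then find the first column where they differ, and their difference in that column.  Sorting the rows lexicographically and comparing successive ones gives all the $j$-classes.

\emph{Pass 2.}  Take the disjoint union, over all $j$, of the subgraphs induced by the $j$-classes.  It has $O(n\log n)$ vertices, and an edge of $G$ has $O(\log n)$ copies in it.  We compute the products required by the forest lemma for its adjacency matrix.  Its components are the blocks.

We list the zones from the sketches of the first pass.  Let $K$ be a $j$-block, let $P$ be its set of vertices of phase $j$, and choose $r\in K$.  For every $v\in K$, rows $v$ and $r$ agree before phase $j$.  Hence we know their entire difference on phase $j$, and it has at most $k$ nonzero entries.  Taking $v=z\in P$ and using $B_{zz}=2$, we learn $B_{rz}$.  This gives the list $\{z\in P\mid B_{rz}=0\}$, which has at most $2k$ elements by Lemma~\ref{lem:zones}.  For each $v\in K$, at most $k$ corrections turn it into $\{z\in P\mid B_{vz}=0\}$.  These are exactly the vertices of phase $j$ whose zones contain $v$.

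\emph{Pass 3.}  We apply the forest lemma to the disjoint union of the graphs $G[Z(z)]$.  By Lemma~\ref{lem:zones}, every vertex and every edge has $O(\log^2n)$ copies in it.  Afterward we store, for each vertex, the $O(\log^2n)$ nonblank names in its signature.  These lists and the row sketches let us compare two signatures, and find their first difference, in $\Ot(1)$ time.  We sort the signatures and build their compressed trie.

At a node $X$ divided at $z$, we know the differences between the entries $B_{vz}$ for $v\in X$.  They identify the child $X\cap N(z)$, if it exists.  Indeed, if $z\in X$, we compare with $B_{zz}=2$.  If $z\notin X$, then either two values occur, and the larger is $1$, or all the entries are $0$.  We thus have the skeleton of Lemma~\ref{lem:signature}.

\emph{Pass 4.}  For a node $C$ of the skeleton with parent $X$, let $y_C(c)=|N(c)\cap C|$ for $c\notin X$, and $y_C(c)=0$ for $c\in X$.  We sketch all the vectors $y_C$, using a new random numbering.  Consider an edge $uc$, once in each direction, and let $C_0$ be the child of $u\wedge c$ that contains $u$.  The edge contributes the unit vector of $c$ to $y_C$ exactly when $u\in C\subsetneq C_0$.  So we add the sketch of this unit vector at the leaf $\{u\}$, subtract it at $C_0$, and take subtree sums after the pass.  Moreover, if $C_0$ belongs to the series of a node $X$ of kind (S3), then $c\in X^+$, and the edge adds one to $|C_0|\,\delta(C_0)$.

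The profiles of two members $C,C'$ of a series are compared by applying Lemma~\ref{lem:leading} to $|C'|\,y_C-|C|\,y_{C'}$.  These vectors are independent of the new numbering.  For each series we sort the profiles and build their compressed trie, keeping equal profiles together.  Splitting off the children of a trie node one by one, in increasing order, is a sequence of applications of (R1).  Sorting each family of equal profiles by $\delta$ carries out (R2).  This gives an expansion, to which $\wedge$ and $S$ now refer.

\emph{Passes 5 and 6.}  If $L$ and $R$ are the left and right children of $g$, then
\[
(Sa)_v=\sum_{u\notin N[v]}\varepsilon(v,u)\,a_{v\wedge u},\qquad
(S^\top b)_g=\sum_{v\in L,\;u\in R,\;uv\notin E(G)}(b_v-b_u).
\]
Each is a sum over non-edges, hence a sum over all pairs minus a sum over edges.  An edge contributes to three of these sums, found by one lowest-common-ancestor query.  Over all pairs, the first sum is $\sum_{g\ni v}\pm a_g|g'|$, where $g'$ is the child of $g$ not containing $v$ and the sign is positive when $g'$ is the right child.  The second is $|R|\sum_{v\in L}b_v-|L|\sum_{u\in R}b_u$.  Both are computed for all $v$ and $g$ by a traversal of the tree.  The entries of $\Gamma$ are at most $n^3$ in absolute value, so the forest lemma gives the forest and the signs required by Theorem~\ref{thm:sign}.

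\emph{The complement.}  Up to a known constant, every quantity computed in a pass is a sum over the edges of $G$.  If the stream presents the complement, we subtract its contribution from that of the complete graph.  The latter takes $\Ot(n)$ time to compute.  In pass~1, we need the sketch of the all-one vector.  In passes~2 and~3, we need the sum of each query vector over each class and each zone.  In pass~4, the complete graph has $y_C=|C|\,\mathbf 1_{V\setminus X}$ and $\delta(C)=|X^+|$, and the sketches of all the vectors $\mathbf 1_X$ are subtree sums.  In passes~5 and~6, we sum directly over the stream.
\end{proof}

The algorithm can be run on any graph: we stop it and return an arbitrary ordering if it exceeds its time or memory bound.  For the following classes the output can be checked.

\begin{corollary}\label{cor:recognition}
Interval graphs, unit interval graphs, and permutation graphs can be recognized with high probability in seven passes, with $\Ot(n)$ bits of memory and $\Ot(n+m)$ time.  A positive answer comes with an interval representation or a pair of defining permutations, respectively.
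\end{corollary}
\begin{proof}
Let $G$ be an interval graph, and let $\prec$ be given by the ordering of Theorem~\ref{thm:main}.  Since $G$ has no induced $4$-cycle, the predecessor sets under $\prec$ are nested, and so are the successor sets.  The seventh pass counts the predecessors and successors of each vertex.  Sort the vertices as $v_1,\dots,v_n$ by their numbers of predecessors.  The $s_i$ successors of $v_i$ come after it and form a suffix, so the intervals $[i,n-s_i]$ represent $G$.  Further, $G$ is a unit interval graph if and only if it has no induced claw~\cite{roberts}.  By nestedness, $u$ is the center of a claw if and only if some vertex has both more predecessors and more successors than $u$.  This is tested by sorting.

Let $G$ be a permutation graph.  We run the algorithm simultaneously for $G$ and its complement, obtaining transitive orientations $P$ of the non-edges and $Q$ of the edges.  By Pnueli et al.~\cite{ple}, $P\cup Q$ and $P\cup Q^{-1}$ are linear orders, and they disagree exactly on the edges of $G$.  The seventh pass counts in-degrees, which give the positions in both orders.

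On an arbitrary input, we reject if the counts do not define intervals or linear orders.  Otherwise they define a graph of the class, with adjacency matrix $A'$.  We test whether $A=A'$ by Freivalds' method~\cite{freivalds}.  For a random vector $r$ with entries from a large polynomial range, we compute $Ar$ in the seventh pass and compare it with $A'r$.  The latter is obtained from the representation in $\Ot(n)$ time by two-dimensional range sums.
\end{proof}

\section{Implementation and concluding remarks}\label{sec:conclusion}

Nothing in the algorithm of Figure~\ref{fig:main} has to be done sequentially.

\begin{theorem}\label{thm:parallel}
Given a comparability graph (respectively, a cocomparability graph) with $n$ vertices and $m$ edges, a randomized PRAM finds with high probability a transitive orientation (respectively, a cocomparability ordering) with $\Ot(n+m)$ work and polylogarithmic depth.  Permutation graphs can be recognized within the same bounds.
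\end{theorem}
\begin{proof}
To simulate a pass, all edges generate their $\Ot(1)$ counter updates independently, and the updates are added up by sorting and prefix sums.  Between passes, the algorithm and the test of Corollary~\ref{cor:recognition} use only the following operations, on data of size $\Ot(n)$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item independent computations of $\Ot(1)$ time each, such as decoding sketches and listing the zones of a vertex;
\item sorting with comparisons of $\Ot(1)$ time, prefix sums, and two-dimensional range sums;
\item building a compressed trie from sorted strings and the first differences of successive strings, which amounts to finding all nearest smaller values~\cite{bsv};
\item lowest common ancestors, leaf orders, and sums over subtrees and along root paths, which also propagate the signs along $F$;
\item finding a spanning forest of an explicit graph, in each of the $O(\log n)$ stages of the forest lemma.
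\end{itemize}
All of them take near-linear work and polylogarithmic depth; see~\cite{jaja}.
\end{proof}

Theorem~\ref{thm:main} assumes that the input can be oriented.  This assumption cannot be checked with comparable resources.

\begin{proposition}\label{prop:lower}
A bounded-error algorithm that recognizes comparability graphs in $p$ passes over an edge stream needs $\Omega(n^2/p)$ bits of memory.
\end{proposition}
\begin{proof}
Two players holding $Y,Z\subseteq\{1,\dots,q\}^2$ must exchange $\Omega(q^2)$ bits to decide whether $Y\cap Z=\emptyset$~\cite{ks}.  Take vertices $s,t$ and $a_i,b_i,c_i$ for $1\le i\le q$, with edges $st$, $sa_i$, $tc_i$, and $b_ic_i$.  The first player adds $a_ib_j$ for $(i,j)\in Y$, and the second adds $a_ic_j$ for $(i,j)\notin Z$.

In a transitive orientation we may assume $t\to s$.  This forces $a_i\to s$ and $t\to c_j$, hence $b_j\to c_j$, and $a_i\to b_j$ for $(i,j)\in Y$.  Transitivity then requires $Y\cap Z=\emptyset$.  Conversely, if the sets are disjoint, these arcs together with the arcs $a_i\to c_j$ for $(i,j)\notin Z$ form a transitive orientation.  The players can simulate $p$ passes by exchanging the memory at most $2p$ times.
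\end{proof}

We do not know whether three and six are the right numbers, or even whether a single pass is impossible.  Nor do we know whether randomness is needed.  In Theorem~\ref{thm:three} it is used only to find a spanning forest for $\Gamma$.  Finally, our sweeps are not graph searches, and they lose logarithmic factors against the best sequential algorithm.  We have not settled whether a constant number of \textsc{lbfs} sweeps, with tie-breaking rules as simple as those for interval graphs, can order every cocomparability graph in linear time.

\end{document}
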